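\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[rm,bf,tiny,center]{titlesec}
\titlelabel{\thetitle.\enspace}

\newcommand{\De}{\Delta}
\newcommand{\ma}{\leqslant}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\eop}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\topp}{top}
\DeclareMathOperator{\soc}{soc}
\newtheorem{num}{}[section]
\newcommand{\head}[1]{\textup{\textbf{#1.}}}

\begin{document}

\begin{center}
{\large\textbf{Short proofs of the structure theorems\\
for 1-quasi-hereditary algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pu\v{c}inskait\.{e} determined the quiver, the form of the relations and the good
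filtrations of the projective indecomposables of a 1-quasi-hereditary algebra, and she
characterized the case in which the Ringel dual is again 1-quasi-hereditary. We give short
proofs of these results. The quiver and a basis of paths are read off from the largest
standard module, and the filtrations and tilting modules are then found by counting
dimensions. One of the four defining axioms is not needed as a hypothesis.
\end{abstract}

\begin{center}\textbf{Introduction}\end{center}

Quasi-hereditary algebras, due to Cline, Parshall and Scott \cite{CPS}, provide a common
setting for the highest weight categories of Lie theory. Guided by the blocks of category
$\mathcal{O}$, Pu\v{c}inskait\.{e} \cite{P1} singled out the \emph{1-quasi-hereditary}
algebras (Definition~\ref{def}). Among them are the blocks of $\mathcal{O}$ in rank at most
two and the Auslander algebras of $K[x]/(x^m)$. Further examples are given in \cite{P2}, and
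a connection with local self-injective algebras is developed in \cite{P3}.

The paper \cite{P1} has two main theorems. The first describes the algebra in terms of its
partial order. For vertices $j,k\ma i$, let $p(j,i,k)$ be any path which ascends from $j$
to $i$ and then descends to $k$.

\medskip\noindent
\textbf{Theorem A.} \textit{Let $A=(KQ/\II,\ma)$ be 1-quasi-hereditary.
\begin{itemize}
\item[(1)] The quiver $Q$ has one arrow $i\to k$ if $i$ and $k$ are neighbours for $\ma$,
and none otherwise.
\item[(2)] The paths $p(j,i,k)$, one for each triple, form a basis of $A$. The ideal $\II$ is
spanned by relations $p-\sum_{i\geqslant j,k}c_i\,p(j,i,k)$, where $p$ is a path from $j$
to $k$ and $c_i\in K$.
\item[(3)] The $\De$-good filtrations of $P(j)$ correspond bijectively to the linear
extensions of the poset $\{i\in Q_0\mid i\geqslant j\}$.
\end{itemize}}

The second concerns the characteristic tilting module $T=\bigoplus_iT(i)$ and the Ringel
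dual $R(A)=\End_A(T)^{op}$. The smallest vertex is denoted by $1$.

\medskip\noindent
\textbf{Theorem B.} \textit{Let $A$ be 1-quasi-hereditary. Its Ringel dual is
1-quasi-hereditary precisely when all the modules $T(i)$ are local. In that case
$T(i)\cong P(1)/\sum_{l\not\ma i}P(l)$.}
\medskip

The only earlier proofs we know of are those of \cite{P1}. They start from the axiom on
socles, embed all projective indecomposables in $P(1)$ and study their local submodules.
The basis is obtained from an analysis of an arbitrary good filtration. Theorem B is then
reached through the classification of good filtrations, the (co)resolving properties of good
modules, a family of factor algebras and a computation of injective envelopes.

We obtain the basis first, from the action of $A$ on a single standard module. The
embeddings between projectives and the classification of filtrations follow from it at once.
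Theorem B comes down to one comparison: a local $T(i)$ is a factor module of
$P(1)/\sum_{l\not\ma i}P(l)$, and it cannot have smaller dimension. The axiom on socles is
never assumed for $A$, so both theorems hold for a larger class of algebras.

The construction of a basis from bases of the left and right standard modules is well known;
see Du and Rui \cite{DuR} and Kleshchev and Muth \cite{KM}. We include the few lines that
are needed. From \cite{P1} we keep the description of the submodules of standard modules
and of the action of descending paths on them (Lemmas 2.5 and 3.3 there), the idea of
comparing the dimension vectors of $\De(k)$ and $\nabla(k)$, and the argument which embeds
the standard $R(A)$-modules (Lemma 6.2(b) there). These are all proved below. Only general
facts on quasi-hereditary algebras are quoted.

Section 1 fixes the notation. Parts (1), (2) and (3) of Theorem A are proved in Sections 2,
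3 and 4, respectively. In Section 5 we identify the local summands of $T$, and in Section 6
we deduce Theorem B.

\section{Preliminaries}

{\small
Let $K$ be an algebraically closed field and $A=KQ/\II$ a finite dimensional algebra, with
$\II$ admissible and with radical $\rr$. Modules are finite dimensional left modules, and
$\DD=\Hom_K(-,K)$. A path from $j$ to $k$ lies in $e_kAe_j$. We write $S(j)$, $P(j)=Ae_j$
and $I(j)$ for the simple, projective and injective module at $j\in Q_0$, so that
$[M:S(j)]=\dim e_jM$. A module is \emph{local} if its top is simple.\par}
\medskip

Let $\ma$ be a partial order on $Q_0$. We write $k\triangleleft i$ if $k<i$ and no vertex
lies strictly between them; such vertices are \emph{neighbours}. A subset $U\subseteq Q_0$ is
an \emph{upper set} if it contains $\Lambda^{(i)}:=\{l\mid l\geqslant i\}$ for each $i\in U$.
We put
\[
J_U:=\sum_{l\in U}Ae_lA,\qquad J_{>i}:=\sum_{l>i}Ae_lA .
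\]
Among the modules having only composition factors $S(k)$ with $k\ma i$, let $\De(i)$ be the
largest factor module of $P(i)$ and $\nabla(i)$ the largest submodule of $I(i)$. A filtration
is \emph{$\De$-good} if its factors are standard modules $\De(i)$. The modules $M$ admitting
one form the class $\FF(\De)$, and the multiplicities are written $(M:\De(i))$. The same
notation is used for $\nabla$. The pair $(A,\ma)$ is \emph{quasi-hereditary} if, for each $i$,
we have $[\De(i):S(i)]=1$ and $P(i)$ is filtered by one copy of $\De(i)$ and by modules
$\De(l)$ with $l>i$.

\begin{num}\normalfont\head{Remark}\label{facts}
The following facts hold for every quasi-hereditary algebra (see \cite{DR} or
\cite[Appendix]{Do}).
\begin{itemize}
\item[(a)] $\De(i)=Ae_i/J_{>i}e_i$.
\item[(b)] $(A^{op},\ma)$ is quasi-hereditary, with standard modules $\DD\nabla(i)$ and
costandard modules $\DD\De(i)$.
\item[(c)] $(M:\De(i))=\dim\Hom_A(M,\nabla(i))$ for $M\in\FF(\De)$, and\\
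$(M:\nabla(i))=\dim\Hom_A(\De(i),M)$ for $M\in\FF(\nabla)$.
\end{itemize}
\end{num}

\begin{num}\normalfont\head{Definition}\label{def}
Following \cite{P1}, a quasi-hereditary algebra $(A,\ma)$ is \emph{1-quasi-hereditary} if
\begin{itemize}
\item[(1)] $Q_0$ has a least element $1$ and a greatest element $n$;
\item[(2)] $[\De(i):S(j)]=(P(j):\De(i))=1$ whenever $j\ma i$;
\item[(3)] $\soc P(j)\cong S(1)\cong\topp I(j)$ for all $j$;
\item[(4)] there are maps $\De(i)\hookrightarrow\De(n)$ and $\nabla(n)\sur\nabla(i)$ for
all $i$.
\end{itemize}
\end{num}

\emph{For the rest of the paper, $A$ is quasi-hereditary and satisfies \textup{(1)},
\textup{(2)} and \textup{(4)}.} Axiom (2) and \ref{facts}(c) give
\[
[\De(i):S(j)]=[\nabla(i):S(j)]=(P(j):\De(i))=(I(j):\nabla(i))=
\begin{cases}1&\text{if }j\ma i,\\0&\text{otherwise.}\end{cases}\tag{$*$}
\]
Hence $A^{op}$ satisfies the same assumptions, and each statement below has a dual.

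\section{Standard modules and the Ext-quiver}

{\small
This section takes place inside $\De(n)$. By $(*)$, each space $e_k\De(n)$ is a line, and we
choose a vector $v_k$ spanning it.\par}

\begin{num}\head{Lemma}\label{standard}
The map $a\mapsto av_i$ induces an isomorphism $\De(i)=Ae_i/J_{>i}e_i\to Av_i$, and
\[
Av_i=\bigoplus_{k\ma i}Kv_k,\qquad \rr v_i=\bigoplus_{k<i}Kv_k .
\]
In particular, $\De(k)\hookrightarrow\De(i)$ for $k\ma i$, and $\soc\De(i)\cong S(1)$.
\end{num}

\textit{Proof.} An embedding $\De(i)\hookrightarrow\De(n)$ sends the class of $e_i$ to a
non-zero multiple of $v_i$. This gives the isomorphism. The two formulas follow from $(*)$
and $\topp\De(i)\cong S(i)$. A non-zero submodule of $\De(n)$ contains some $v_k$, and hence
contains $Av_1\cong S(1)$. \eop

\begin{num}\head{Theorem}\label{quiver}
The number of arrows $i\to k$ in $Q$ is one if $i$ and $k$ are neighbours, and zero otherwise.
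\end{num}

\textit{Proof.} Passing to $A^{op}$ if necessary, we may assume $k\not>i$. Then every $l>i$
differs from both $i$ and $k$, so
\begin{equation}\label{square}
e_kJ_{>i}e_i\subseteq\rr^2 .
\end{equation}
By Lemma~\ref{standard}, the number of arrows is therefore
\[
\dim\,(e_k\rr e_i/e_k\rr^2e_i)=\dim\,(e_k\rr v_i/e_k\rr^2v_i).
\]
We have $v_k\in\rr v_i$ if and only if $k<i$, and $v_k\in\rr^2v_i=\sum_{l<i}\rr v_l$ if and
only if $k<l<i$ for some $l$. So this dimension is one for $k\triangleleft i$ and zero
otherwise. \eop

\section{A basis of paths}

{\small
A path is \emph{increasing} (resp.\ \emph{decreasing}) if each of its arrows leads to a
larger (resp.\ smaller) vertex; trivial paths are of both kinds. For each triple with
$j,k\ma i$ we fix a path $p(j,i,k)=d\cdot u$, where $u$ is increasing from $j$ to $i$ and $d$
is decreasing from $i$ to $k$. Such paths exist by Theorem~\ref{quiver}. The choices are
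arbitrary and independent of each other.\par}

\begin{num}\head{Theorem}\label{basis}
For every upper set $U$, the paths $p(j,i,k)$ with $i\in U$ and $j,k\ma i$ form a basis of
$J_U$. For $U=Q_0$ this is a basis of $A$.
\end{num}

\textit{Proof.} An arrow $i\to k$ with $k\triangleleft i$ is not in $J_{>i}$, by
\eqref{square}. By Lemma~\ref{standard} it sends $v_i$ to a non-zero multiple of $v_k$. The
same is then true of every decreasing path $d$ from a vertex $i$ to a vertex $k\ma i$. Thus
Lemma~\ref{standard} yields
\[
e_kAe_i\subseteq Kd+J_{>i}\ \text{ if }k\ma i,\qquad
e_kAe_i\subseteq J_{>i}\ \text{ otherwise.}
\]
For $A^{op}$ this says, with $u$ any increasing path from $j$ to $i$, that
\[
e_iAe_j\subseteq Ku+J_{>i}\ \text{ if }j\ma i,\qquad
e_iAe_j\subseteq J_{>i}\ \text{ otherwise.}
\]
Multiplying these inclusions and summing over $j$ and $k$, we get
\[
Ae_iA\subseteq\sum_{j,k\ma i}K\,p(j,i,k)+J_{>i}.
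\]
By downward induction on $i$, the ideal $Ae_iA$ lies in the span of the $p(j,l,k)$ with
$l\geqslant i$. So the paths in the statement span $J_U$. Finally, $(*)$ shows that
$\dim A=\sum_j\sum_{i\geqslant j}\dim\De(i)$ is the number of all triples with $j,k\ma i$.
Since the paths $p(j,i,k)$ span $A$, they are linearly independent. \eop

\begin{num}\head{Corollary}
For each path $p$ from $j$ to $k$ there are unique $c_i\in K$ such that
$p-\sum_{i\geqslant j,k}c_i\,p(j,i,k)\in\II$. These elements span $\II$.
\end{num}

\textit{Proof.} The $c_i$ are the coordinates of $p$ in the basis of $e_kAe_j$ just found.
Let $\II'\subseteq\II$ be the span of the resulting elements. The paths $p(j,i,k)$ span
$KQ/\II'$ and are independent in $KQ/\II$, so $\II'=\II$. \eop

\section{Good filtrations}

{\small
We fix $j\in Q_0$ and show that a $\De$-good filtration of $P(j)$ amounts to removing the
elements of $\Lambda^{(j)}$ one at a time, from below.\par}
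\medskip

For an upper set $U\subseteq\Lambda^{(j)}$ put $P_U:=J_Ue_j\subseteq P(j)$. By
Theorem~\ref{basis}, the paths $p(j,i,k)$ with $i\in U$ and $k\ma i$ form a basis of $P_U$, so
\begin{equation}\label{dim}
\dim P_U=\sum_{i\in U}\dim\De(i).
\end{equation}
Let $u$ be an increasing path from $j$ to $i$. Right multiplication by $u$ turns the basis
paths $p(i,l,k)$ of $P(i)$ into a possible choice of the paths $p(j,l,k)$ with
$l\geqslant i$. Hence it is an isomorphism $P(i)\to P_{\Lambda^{(i)}}$. As
$P_{\Lambda^{(i)}}$ contains $e_iP(j)$, it is the only submodule of $P(j)$ isomorphic to
$P(i)$, and we denote it by $P(i)$. Then $P_U=\sum_{i\in U}P(i)$, and it suffices to sum over
the minimal elements of $U$.

\begin{num}\head{Theorem}\label{filt}
Let $\mathcal{L}(j)$ be the set of enumerations $(i_1,\dots,i_r)$ of $\Lambda^{(j)}$ with
$i_s\not\geqslant i_t$ for $s<t$. Setting $D(t)=\sum_{m=t}^rP(i_m)$ defines a bijection from
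$\mathcal{L}(j)$ onto the set of $\De$-good filtrations
$P(j)=D(1)\supset D(2)\supset\dots\supset0$. The factors are $D(t)/D(t+1)\cong\De(i_t)$.
\end{num}

It is enough to understand a single step.

\begin{num}\head{Lemma}
Let $U\subseteq\Lambda^{(j)}$ be an upper set, $D$ a submodule of $P_U$ and $i\in Q_0$. Then
$P_U/D\cong\De(i)$ if and only if $i$ is a minimal element of $U$ and $D=P_{U\setminus\{i\}}$.
\end{num}

\textit{Proof.} Let $i$ be minimal in $U$. Then $P_U=P(i)+P_{U\setminus\{i\}}$ and
$J_{>i}P(i)\subseteq P_{U\setminus\{i\}}$. So $\De(i)$ maps onto $P_U/P_{U\setminus\{i\}}$,
and this map is bijective by \eqref{dim}.

Conversely, let $P_U/D\cong\De(i)$. Then $S(i)$ is a factor module of $P_U$, which is the sum
of the $P(l)$ with $l$ minimal in $U$. Hence $i$ is one of these $l$. For
$l\in U\setminus\{i\}$ we now have $l\not\ma i$, so $\Hom_A(P(l),\De(i))=0$ and
$P(l)\subseteq D$. Thus $P_{U\setminus\{i\}}\subseteq D$, with equality by \eqref{dim}. \eop

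\textit{Proof of the theorem.} Apply the lemma repeatedly, starting from
$P(j)=P_{\Lambda^{(j)}}$. The $\De$-good filtrations are exactly the chains
$D(t)=P_{\{i_t,\dots,i_r\}}$ in which each $i_t$ is minimal in $\{i_t,\dots,i_r\}$, that is,
in which $(i_1,\dots,i_r)\in\mathcal{L}(j)$. The factors $\De(i_t)$ determine the
enumeration. \eop

This completes the proof of Theorem A. Dually, there are surjections $I(j)\sur I(i)$ for
$i\geqslant j$, and the $\nabla$-good filtrations of $I(j)$ are the chains of submodules
$\bigcap_{m=t}^r\ker(I(j)\sur I(i_m))$ with $(i_1,\dots,i_r)\in\mathcal{L}(j)$.

\section{The characteristic tilting module}

{\small
We use the following results of Ringel \cite{R} (see also \cite[Appendix]{Do}). For any
quasi-hereditary algebra, the indecomposable modules in $\FF(\De)\cap\FF(\nabla)$ are, up to
isomorphism, modules $T(i)$, $i\in Q_0$, such that $\De(i)\hookrightarrow T(i)$ and
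$[T(i):S(l)]=0$ for $l\not\ma i$. The corresponding $A^{op}$-modules are the $\DD T(i)$.\par}

\begin{num}\head{Theorem}\label{tilt}
For each $i\in Q_0$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $T(i)$ is local;
\item[(ii)] $\soc T(i)$ is simple;
\item[(iii)] $T(i)\cong P(1)/\sum_{l\not\ma i}P(l)$;
\item[(iv)] $(T(i):\De(k))=(T(i):\nabla(k))=1$ for all $k\ma i$.
\end{itemize}
\end{num}

\begin{num}\head{Lemma}\label{mult}
Put $t_k:=(T(i):\nabla(k))$. Then
\begin{itemize}
\item[(a)] $(T(i):\De(k))=t_k$ for all $k$, and $t_k\geqslant1$ for $k\ma i$;
\item[(b)] $\soc T(i)\cong S(1)^{t_1}\cong\topp T(i)$.
\end{itemize}
\end{num}

\textit{Proof.} (a) By $(*)$, the modules $\De(k)$ and $\nabla(k)$ have the same dimension
vector, and these vectors are linearly independent as $k$ varies. This gives the equality.
For $k\ma i$ we have $\De(k)\hookrightarrow\De(i)\hookrightarrow T(i)$, so
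$t_k=\dim\Hom_A(\De(k),T(i))\geqslant1$.

(b) A simple submodule of $T(i)\in\FF(\De)$ embeds in a standard module. By
Lemma~\ref{standard} it is isomorphic to $S(1)=\De(1)$. The multiplicity of $S(1)$ in the
socle is $\dim\Hom_A(\De(1),T(i))=t_1$. Dually, the top consists of $(T(i):\De(1))=t_1$
copies of $S(1)$. \eop

\textit{Proof of the theorem.} By \ref{mult}(b), both (i) and (ii) mean $t_1=1$. Each of
(iii) and (iv) clearly implies (i). Assume (i). Then there is a surjection $P(1)\sur T(i)$.
It vanishes on $P(l)$ for $l\not\ma i$, because $e_lT(i)=0$. So
$M:=P(1)/\sum_{l\not\ma i}P(l)$ maps onto $T(i)$. By \eqref{dim} and \ref{mult}(a),
\[
\sum_{k\ma i}\dim\De(k)=\dim M\ \geqslant\ \dim T(i)=\sum_{k\ma i}t_k\dim\De(k).
\]
All these $t_k$ are at least one. Hence they equal one and $M\cong T(i)$, which proves (iv)
and (iii). \eop

\begin{num}\normalfont\head{Remark}
Two further equivalent conditions appear in \cite[Theorem 5.1]{P1}. They are not needed for
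Theorem B, but they follow easily. The first,
$T(i)\cong\bigcap_{l\not\ma i}\ker(I(1)\sur I(l))$, is (iii) for $A^{op}$.

The second is that $A(i):=A/\sum_{l\not\ma i}Ae_lA$ be 1-quasi-hereditary. This algebra is
quasi-hereditary, with the same modules $\De(k)$, $\nabla(k)$, $T(k)$ as $A$ for $k\ma i$
\cite[Appendix]{Do}. It satisfies (1), (2) and (4), by \ref{facts}(c), Lemma~\ref{standard}
and its dual. So we may take $i=n$, and must show that (3) holds if and only if $T(n)$ is
local. If (3) holds, then $P(1)$ embeds in $I(1)$, which has the same dimension by $(*)$.
Thus $P(1)\cong I(1)$ lies in $\FF(\De)\cap\FF(\nabla)$. It has the composition factor
$S(n)$, so it is $T(n)$. Conversely, if $T(n)$ is local, then $P(1)\cong T(n)$ has socle
$S(1)$, and so do its submodules $P(j)$. The same applies to $A^{op}$, which gives (3).

In particular, the algebra $A(5)$ of \cite[Example 4]{P2} satisfies our standing assumptions
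without being 1-quasi-hereditary.
\end{num}

\section{The Ringel dual}

{\small
Let $T=\bigoplus_iT(i)$ and $R=R(A)=\End_A(T)^{op}$, acting on $\Hom_A(T,M)$ by
precomposition. By \cite{R}, the algebra $R$ is quasi-hereditary for the opposite order on
$Q_0$, with
\[
P_R(i)=\Hom_A(T,T(i)),\quad \De_R(k)=\Hom_A(T,\nabla(k)),\quad
(P_R(i):\De_R(k))=(T(i):\nabla(k)).
\]
The duality $\DD$ gives an isomorphism $R(A^{op})\cong R^{op}$ preserving the
vertices.\par}
\medskip

Together with Theorem~\ref{tilt}, the next result is Theorem B.

\begin{num}\head{Theorem}
The algebra $R$ is 1-quasi-hereditary if and only if every $T(i)$ is local.
\end{num}

\textit{Proof.} We have $(P_R(i):\De_R(k))=(T(i):\nabla(k))$ and
\[
[\De_R(k):S_R(i)]=\dim\Hom_A(T(i),\nabla(k))=(T(i):\De(k)).
\]
So axiom (2) for $R$ says exactly that \ref{tilt}(iv) holds for all $i$, that is, that every
$T(i)$ is local. Assume this. Axiom (1) is clear, with least element $n$ and greatest element
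$1$. By \ref{tilt}(ii) the modules $\DD T(i)$ are local as well. It is therefore enough to
check the first halves of axioms (3) and (4); the second halves follow by applying them to
$R(A^{op})\cong R^{op}$.

\emph{Axiom} (3). We have $T(n)\cong P(1)$ by \ref{tilt}(iii), and $\soc T(i)\cong S(1)$. Let
$s\in P_R(i)$ be the composite
\[
T\sur T(n)\cong P(1)\sur\soc T(i)\subseteq T(i).
\]
The image of any non-zero $f\colon T\to T(i)$ contains $\soc T(i)$. Since $P(1)$ is
projective, $s=f\circ g$ for some $g\in\End_A(T)$. Thus $s$ lies in every non-zero submodule
of $P_R(i)$, so $\soc P_R(i)$ is simple and contains $s$. The idempotent of $R$ at $n$ fixes
$s$, whence $\soc P_R(i)\cong S_R(n)$.

\emph{Axiom} (4). By the dual of Lemma~\ref{standard} there is a surjection
$\nabla(k)\sur\nabla(1)$. Its kernel $X$ satisfies $e_1X=0$, by $(*)$. By \ref{mult}(b), $T$
is a factor module of a direct sum of copies of $P(1)$, so $\Hom_A(T,X)=0$. Hence the induced
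map $\De_R(k)\to\De_R(1)$ is injective. \eop

\end{document}
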